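\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{A Short Proof that Lempel-Ziv and Pushdown Compression\\ are Incomparable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert, Mayordomo, Moser and Perifel showed that the Lempel-Ziv
algorithm LZ78 and information-lossless pushdown compressors are
incomparable on infinite sequences. We give a short and elementary
proof of both directions, in their original model with unrestricted
$\lambda$-rules.

If $u_j$ is a random word of length $j$, then Lempel-Ziv has ratio $0$
on $u_1u_2^2u_3^3\cdots$, and almost surely no pushdown compressor has
ratio below $1$, even with an endmarker. In the other direction, a
suitably ordered list of all words is not compressed at all by
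Lempel-Ziv, while a stack machine with two rules gets arbitrarily close
to ratio $1/2$. Both statements are slightly stronger than the original
ones.
\end{abstract}

\section*{Keywords}
Interchange lemma, Lempel-Ziv algorithm, non-crossing matching,
pushdown compression.

\section{Introduction}

On every infinite sequence, the algorithm LZ78 compresses
asymptotically at least as well as any finite-state compressor
\cite{ZL78}. Motivated by the compression of XML documents, Albert,
Mayordomo, Moser and Perifel \cite{AMMP08} asked what happens when the
compressor also has a stack, and proved that neither method dominates
the other. There is a sequence with Lempel-Ziv ratio $0$ and pushdown
ratio $1$. For every $m$, there is also a sequence with Lempel-Ziv ratio
above $1-1/m$ and pushdown ratio at most $1/2$.

Their proof of the first separation rests on a pumping lemma for a
finite family of transducers running simultaneously. It is applied to
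Kolmogorov-random words, in a diagonalization over growing families.
Mayordomo, Moser and Perifel \cite{MMP11} later gave a proof without
pumping, which selects Kolmogorov-random blocks one at a time against an
enumeration of the compressors. That proof covers only machines with a
bounded number of $\lambda$-rules per input symbol. It uses the bound to
confine the processing of a block to the top of the stack, and again to
make the output on the endmarker negligible.

We show that the sequence need not be adapted to the compressors at all.
It suffices to repeat a random word of length $j$ exactly $j$ times, for
$j=1,2,\dots$ The reason is that a stack links input positions in a
nested way, whereas the equal symbols of a periodic word are linked in a
crossing way. Hence, after deleting a few nodes, the tree of a
computation falls into pieces none of which reads the same random symbol
twice. Each piece then has to write almost as much as it reads. The
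argument treats one compressor at a time, uses no pumping,
diagonalization or Kolmogorov complexity, and needs no separate case for
endmarkers.

The second separation, which also appears in \cite{AMM17}, is proved in
\cite{AMMP08} by listing the words that avoid a long run of ones. The
list is arranged in mirrored zones separated by flags, the compressor
has a family of states for each zone, and both ratios require lengthy
estimates. We list \emph{all} words and use no flags. The Lempel-Ziv
bound then holds just because distinct phrases have distinct codewords,
and the pushdown bound holds because a stack that returns to its initial
content has been popped as often as pushed. One sequence works for all
$m$.

Several ingredients are borrowed. Repeated random words, and the count
of their Lempel-Ziv phrases, come from \cite{AMMP08}; a sequence of
nearly our shape is used in \cite{MMP11} against polylogarithmic-space
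compressors. Our tree is the one behind the textbook conversion of
pushdown automata to grammars \cite{HU79}. Exchanging subtrees between
different words is the idea of the interchange lemma of Ogden, Ross and
Winklmann \cite{ORW85}, and we cut the tree by the standard greedy method
for piercing subtrees of a tree. In the second separation, the list of
all words is the classical bad input for Lempel-Ziv \cite{ZL78}. Mirrored
lists go back to Doty and Nichols \cite{DN07}, and the pairing of words
with their reversals, palindromes apart, is taken from \cite{AMMP08}. Our
compressor is a block version of the cancelling stack with which Carton
and Perifel \cite{CP24} compress a normal sequence. We do not rely on any
result from these works.

Sections~\ref{sec:prel} and~\ref{sec:model} fix the notation and the
model. Section~\ref{sec:first} presents the sequence on which Lempel-Ziv
wins, and Section~\ref{sec:second} the one on which it loses. Full proofs
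are collected in the appendix.

\section{Preliminaries}\label{sec:prel}

Fix an alphabet $\Sigma\supseteq\{0,1\}$ of finite size $\sigma$.
Logarithms are in base $\sigma$, the empty word is $\lambda$, and the
reversal of $x$ is $x^{-1}$. Positions are numbered from $1$. We write
$S[1..n]$ for the prefix of length $n$ of $S$, and $S[I]$ for the
restriction of $S$ to a set $I$ of positions. The lower and upper
compression ratios of a map $F:\Sigma^*\to\Sigma^*$ on
$S\in\Sigma^\infty$ are
\[
\rho_F(S)=\liminf_{n\to\infty}\frac{|F(S[1..n])|}{n},\qquad
R_F(S)=\limsup_{n\to\infty}\frac{|F(S[1..n])|}{n}.
\]
Thus input and output are both measured in symbols of $\Sigma$.

The Lempel-Ziv algorithm splits a word $x$ into \emph{phrases}
$x_1,\dots,x_p$. Each phrase is the shortest nonempty prefix of the
remaining input that is not an earlier phrase, except that the last one
may be a repetition. So $x_i=x_{l(i)}b_i$ with $l(i)<i$, $b_i\in\Sigma$
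and $x_0=\lambda$. The \emph{codeword} of $x_i$ is an encoding of $l(i)$
followed by $b_i$, and $LZ(x)$ is the concatenation of the codewords. We
use only two properties, shared by the usual encodings: codewords have
length $O(\log|x|)$, and distinct phrases of $x$ have distinct codewords.

\section{Pushdown compressors}\label{sec:model}

We recall the model of \cite{AMMP08}.

\begin{definition}
A \emph{pushdown compressor} is a tuple
$C=(Q,\Sigma,\Gamma,\delta,\nu,q_0,z_0)$, with a finite state set $Q$, a
finite stack alphabet $\Gamma$, and partial functions
\[
\delta:Q\times(\Sigma\cup\{\lambda\})\times\Gamma\to Q\times\Gamma^*,
\qquad
\nu:Q\times(\Sigma\cup\{\lambda\})\times\Gamma\to\Sigma^*.
\]
If $\delta(q,b,Z)=(q',\gamma)$, then in state $q$ with $Z$ on top of the
stack there is a \emph{move} that reads $b$, pops $Z$, pushes $\gamma$,
writes $\nu(q,b,Z)$ and enters $q'$. A move with $b=\lambda$ is a
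\emph{$\lambda$-rule}. It pushes nothing, and it must be the only move
for the pair $(q,Z)$. A move that pops $z_0$ puts $z_0$ back as the lowest
symbol of $\gamma$.
\end{definition}

On input $w$, the compressor starts in state $q_0$ with stack $z_0$, and
moves until it has read $w$ and no $\lambda$-rule applies. As in
\cite{AMMP08}, this computation is required to exist for every $w$. The
word it writes is $C(w)$.

\begin{definition}
The compressor $C$ is \emph{information-lossless} (an ILPDC) if $C(w)$
and the final state together determine $w$. The ratios $\rho_{PD}(S)$ and
$R_{PD}(S)$ are the infima of $\rho_C(S)$ and $R_C(S)$ over all ILPDCs.
\end{definition}

\subsection{Compressors with an endmarker}

A compressor \emph{with endmarker} has an extra input symbol $\#$, and
its output on $w$ is $C(w\#)$. This output replaces $C(w)$ in the
definitions of losslessness and of the ratios. After reading $\#$, the
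machine may use $\lambda$-rules to unload its whole stack, writing as it
goes. All that we need from losslessness is the following consequence:
\begin{equation}\label{eq:il}
\text{each word equals $C(w\#)$ for at most $|Q|$ words $w$.}
\end{equation}
A compressor without endmarker is the special case in which reading $\#$
changes nothing and writes nothing. It is therefore enough to prove lower
bounds with an endmarker and upper bounds without one.

\section{Lempel-Ziv can beat every pushdown compressor}\label{sec:first}

Choose $u_j\in\Sigma^j$ uniformly and independently for $j\ge1$.
Throughout this section,
\[
S=u_1\,u_2^2\,u_3^3\cdots
\]
The $j^2$ positions occupied by $u_j^j$ form \emph{zone $j$}. The prefix
$S[1..n]$ meets $k=O(n^{1/3})$ zones, since $\sum_{j<k}j^2<n$.

\subsection{Lempel-Ziv on repeated words}\label{sub:lz}

The sequence has few short factors, so Lempel-Ziv is forced to use long
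phrases.

\begin{lemma}\label{lem:lz}
For every choice of the words $u_j$, we have
$|LZ(S[1..n])|=O(n^{5/6}\log n)$.
\end{lemma}

\subsection{Interchange lemma for lossless pushdown transducers}
\label{sub:inter}

Fix an ILPDC $C$ with endmarker, and let $d$ be the largest number of
symbols that one of its moves pushes.

It is convenient to end every computation with an empty stack. We add a
new state $f$. For every pair $(q,Z)$ without a $\lambda$-rule, including
those with $q=f$, we add a \emph{clearing move} that pops $Z$ and enters
$f$, and that reads, pushes and writes nothing. A \emph{run} is a sequence
of moves leading from state $q_0$ and stack $z_0$ to the empty stack. Only
a clearing move can empty the stack, and only clearing moves can follow
one. So the unique run reading $w\#$ is the computation of $C$ followed by
clearing moves, and it writes $C(w\#)$.

The moves of this run are the nodes of the \emph{tree of $w$}. The first
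move is the root, and the parent of any other move is the move that pushed
the symbol it pops. A node has at most $d$ children, and has none unless it
reads a symbol. Hence the tree has at most $1+d(|w|+1)$ nodes.

By a \emph{subtree} we mean a node with all its descendants. If a move
finds the stack $Z\gamma$, its subtree consists of the \emph{consecutive}
moves from that one until the stack first equals $\gamma$. These moves never
inspect $\gamma$. The \emph{type} of the subtree is $(q,Z,q')$, where $q$
and $q'$ are the states just before and just after it. Replacing a subtree
by a subtree of the same type, taken from any run, therefore gives a run
again.

\begin{definition}
A \emph{piece} is a subtree $T_0$ from which $h\ge0$ disjoint proper
subtrees $T_1,\dots,T_h$, its \emph{holes}, have been removed. Holes are
listed in order of execution. The \emph{frame} of the piece records, for
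each of $T_0,\dots,T_h$, its type and four integers: the numbers of symbols
that the run has read and written just before it and just after it.
\end{definition}

The frame determines the set $I$ of positions of $w$ that the piece reads,
and the set $J$ of positions of $C(w\#)$ that it writes. For $|w|=n$, all
the recorded integers are $O(n)$. So there is a constant $c$, depending only
on $C$, such that for $n\ge2$
\begin{equation}\label{eq:frames}
\text{words of length $n$ give rise to at most $n^{c(h+1)}$ frames with $h$ holes.}
\end{equation}
Pieces with the same frame can be exchanged, and together with
\eqref{eq:il} this limits what they can read.

\begin{lemma}[Interchange]\label{lem:inter}
Fix $n$ and a frame, with position sets $I$ and $J$. As $w$ ranges over the
words of length $n$ whose tree has a piece with this frame, $w[I]$ takes at
most $|Q|\,\sigma^{|J|}$ values.
\end{lemma}

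\subsection{Repeated random words are pushdown incompressible}
\label{sub:inc}

Call two distinct positions \emph{twins} if they lie in the same zone $j$
and their distance is a multiple of $j$. A set of nodes is
\emph{twin-free} if it does not read two positions that are twins. Positions
without twins among them carry independent uniform symbols, so a union bound
over frames shows that twin-free pieces hardly compress.

\begin{lemma}\label{lem:random}
With probability $1$, for all large $n$, every twin-free piece of the tree
of $S[1..n]$ satisfies
\begin{equation}\label{eq:piece}
|I|\le|J|+(c+2)(h+1)\log n,
\end{equation}
where $I$ and $J$ are its position sets and $h$ is its number of holes.
\end{lemma}

The next lemma is purely combinatorial. It holds because a non-crossing
matching contains at most $j$ pairs of twins from zone $j$.

\begin{lemma}[Cutting]\label{lem:cut}
If $S[1..n]$ meets $k$ zones, then one can delete at most $k^2$ nodes from
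its tree so that every remaining connected component is twin-free.
\end{lemma}

Adding up \eqref{eq:piece} over these components gives the first
separation.

\begin{theorem}\label{thm:first}
With probability $1$, every ILPDC $C$ with endmarker satisfies
\[
|C(S[1..n]\#)|\ge n-O(n^{2/3}\log n),
\]
where the implied constant depends on $C$. Consequently there is a sequence
$S$ such that
\[
R_{LZ}(S)=0\qquad\text{and}\qquad R_C(S)\ge\rho_C(S)\ge1
\]
for every ILPDC $C$, with or without endmarker.
\end{theorem}

Since the identity is an ILPDC, $\rho_{PD}(S)=R_{PD}(S)=1$. In
\cite{AMMP08} incompressibility is written $\rho_C(S)=1$; this has to be
read as a lower bound, because a particular compressor may expand its input.
With an endmarker, that paper states the bound for $R_C$ only.

\section{Pushdown compressors can beat Lempel-Ziv}\label{sec:second}

\begin{theorem}\label{thm:second}
There is a sequence $S\in\Sigma^\infty$ such that
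\[
\rho_{LZ}(S)\ge1\qquad\text{and}\qquad R_{PD}(S)\le\tfrac12 .
\]
The compressors involved use neither $\lambda$-rules nor an endmarker.
\end{theorem}

In particular, $\rho_{LZ}(S)>1-1/m$ for every $m\ge1$. The sequence lists
all words in order of length, arranged so that nearly all of it consists of
factors $XX^{-1}$. The compressor pushes blocks of input, except that a
block cancels the top of the stack when it mirrors it. It never needs to
locate the middle of $XX^{-1}$: whatever cancellations happen along the way,
exactly half of the blocks cause a pop. The details are in
Appendix~\ref{app:second}.

\section{Conclusion}

Both halves of the incomparability theorem come from the fact that a stack
matches positions without crossings. Such a matching can pair every symbol
of $XX^{-1}$ with its mirror image, but it can pair only a vanishing
fraction of the positions of $u_j^j$ with their twins. Lempel-Ziv, on the
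other hand, profits from repetition and not from reversal.

The sequence of Theorem~\ref{thm:second} is explicit, while that of
Theorem~\ref{thm:first} relies on randomness, as do those of
\cite{AMMP08,MMP11}. It would be interesting to find explicit words $u_j$
that admit an equally short proof.

\newpage
\appendix
\begin{center}
{\bf\huge Technical Appendix}
\end{center}

\section{Proofs of Sections~\ref{sub:lz} and~\ref{sub:inter}}

\begin{proof}[Proof of Lemma~\ref{lem:lz}]
Let $S[1..n]$ meet $k=O(n^{1/3})$ zones. At most $n^{5/6}$ phrases are
longer than $n^{1/6}$, and fewer than $k$ phrases meet more than one zone.
The other phrases, apart from the last one, are distinct words. Each of them
is determined by its zone $j\le k$, its starting position modulo $j$, and its
length, so there are at most $k^2n^{1/6}$ of them. In total there are
$O(n^{5/6})$ phrases, each with a codeword of length $O(\log n)$.
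\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inter}]
Fix one such word $w$, with its piece given by $T_0,\dots,T_h$. Let $w'$ be
any such word, with its piece given by $T'_0,\dots,T'_h$. Inside $T'_0$,
replace each hole $T'_i$ by $T_i$. Then put the resulting subtree in the
place of $T_0$ in the tree of $w$. Since the types agree, we obtain a run.
Since the recorded integers agree, each of its moves reads and writes at the
same positions as in the run it came from.

The new run therefore reads $w''\#$, where $w''$ agrees with $w'$ on $I$ and
with $w$ elsewhere. Its output $C(w''\#)$ has the same length as $C(w\#)$ and
agrees with it outside $J$. As $w'$ varies, this leaves at most
$\sigma^{|J|}$ possible outputs. By \eqref{eq:il} there are at most
$|Q|\,\sigma^{|J|}$ possible words $w''$, and $w'[I]=w''[I]$.
\end{proof}

\section{Proofs of Section~\ref{sub:inc}}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
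Fix $n\ge2$. Among the frames arising from words of length $n$, call a frame
\emph{bad} if its set $I$ contains no pair of twins and \eqref{eq:piece}
fails. This notion does not depend on the words $u_j$. For a given bad frame,
$S[I]$ is uniformly distributed over $\sigma^{|I|}$ values. By
Lemma~\ref{lem:inter}, the tree of $S[1..n]$ has a piece with this frame with
probability at most
\[
|Q|\,\sigma^{|J|-|I|}\le|Q|\,n^{-(c+2)(h+1)}.
\]
By \eqref{eq:frames}, the probability that it has a piece with some bad frame
is at most
\[
|Q|\sum_{h\ge0}n^{-2(h+1)}\le\frac{2|Q|}{n^2}.
\]
This is summable in $n$, so the Borel--Cantelli lemma gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Work on a copy of the tree, and repeat the following step as long as the copy
is not twin-free. Choose a deepest node $v$ whose current subtree reads a pair
of twins. Record one such pair, mark $v$, and remove $v$ and its descendants
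from the copy.

Now delete only the marked nodes from the original tree. Each component is
either the final copy, or the current subtree of a child of some $v$ at the
time $v$ was chosen. Both kinds are twin-free, the latter because $v$ was
deepest. It remains to count the recorded pairs.

A subtree of the original tree reads consecutive positions. So once a pair is
recorded, the copy no longer reads its two positions or any position between
them. The recorded pairs are therefore disjoint and \emph{non-crossing}: there
are no two pairs $\{x,y\}$ and $\{x',y'\}$ with $x<x'<y<y'$.

We claim that an interval of $L$ positions in zone $j$ contains at most $L/j$
recorded pairs. We use induction on $L$, the case $L=0$ being trivial. If the
first position is not paired within the interval, drop it. Otherwise its
partner is at distance $aj$ for an integer $a\ge1$. Every other pair in the
interval lies either among the $aj-1$ positions between these two, or among
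the $L-aj-1$ positions after them. By induction there are fewer than $a$ pairs
of the first kind, so the total is at most
\[
1+(a-1)+\frac{L-aj-1}{j}\le\frac Lj .
\]
Thus zone $j$ contains at most $j$ recorded pairs, and at most
$1+\dots+k\le k^2$ nodes are marked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Up to renaming there are countably many ILPDCs, so with probability $1$ the
conclusion of Lemma~\ref{lem:random} holds for all of them. Fix such an $S$,
an ILPDC $C$ with endmarker, and a large $n$. Delete $m\le k^2=O(n^{2/3})$
nodes from the tree of $S[1..n]$ as in Lemma~\ref{lem:cut}.

Each component is a twin-free piece, whose holes are rooted at the deleted
nodes that have their parent in it. There are at most $1+dm$ components, and
they have at most $m$ holes in all. Together they read at least $n-m$ symbols
of $S[1..n]$, and they write disjoint parts of the output. Summing
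\eqref{eq:piece} over the components gives
\[
n-m\le|C(S[1..n]\#)|+(c+2)(1+dm+m)\log n .
\]
This is the stated bound, and it implies $\rho_C(S)\ge1$. Compressors without
endmarker are a special case, and $R_{LZ}(S)=0$ by Lemma~\ref{lem:lz}.
\end{proof}

\section{Proof of Theorem~\ref{thm:second}}\label{app:second}

\paragraph{The sequence.}
For $j\ge1$ let $g_j=\sigma^{\lceil j/2\rceil-1}$, and let $A_j$ be the
concatenation of the $\sigma g_j$ palindromes of length $j$. The other words
of length $j$ form
\[
\frac{\sigma^j-\sigma g_j}{2}
=g_j\cdot\frac{\sigma(\sigma^{\lfloor j/2\rfloor}-1)}{2}
\]
pairs $\{x,x^{-1}\}$. The last fraction is an integer $r\ge0$, whatever the
parity of $\sigma$. Take one word from each pair, and concatenate the chosen
words $g_j$ at a time into words $X_1,\dots,X_r$. Put
\[
S_j=X_1X_1^{-1}\cdots X_rX_r^{-1}A_j,\qquad S=S_1S_2S_3\cdots
\]
Then $S_j$ lists every word of length $j$ exactly once, and the lengths of
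$A_j$ and of the $X_i$ are multiples of $g_j$. If $S[1..n]$ ends inside $S_j$,
then $n\ge\sigma^{j-1}$.

\paragraph{Lempel-Ziv does not compress $S$.}
Each listed word is new when it appears, and all its nonempty proper prefixes
were listed earlier. By induction, the phrases of $S$ are exactly the listed
words. So the first $p$ phrases have the least total length that $p$ distinct
nonempty words can have. Their codewords are also $p$ distinct nonempty words,
and hence are at least as long in total. If $S[1..n]$ ends inside $S_j$, then
ignoring an unfinished phrase gives $|LZ(S[1..n])|\ge n-j=n-o(n)$. Therefore
$\rho_{LZ}(S)\ge1$.

\paragraph{The compressor.}
Fix $e\ge1$ and let $\ell=\sigma^e$, so that $\ell$ divides $g_j$ for all
$j>2e$. The compressor $C$ copies its first $|S_1\cdots S_{2e}|$ input symbols,
counting them in its state. It then reads the input in \emph{blocks} of $\ell$
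symbols, keeping the unfinished block in its state. Its stack alphabet is
$\Sigma^\ell\cup\{z_0\}$. On completing a block $a$, it acts as follows:
\begin{itemize}
\item if the top of the stack is $a^{-1}$, it removes it and writes $0$
(a \emph{pop});
\item otherwise, it adds $a$ on top of the stack and writes $1a$
(a \emph{push}).
\end{itemize}
A decoder that maintains the same stack recovers the copied symbols and all
complete blocks from the output, and the final state gives the unfinished
block. So $C$ is an ILPDC.

\paragraph{The ratio of $C$ on $S$.}
By the two rules, no block ever lies directly on its reversal in the stack. It
follows that reading $a$ and then $a^{-1}$ leaves the stack unchanged. Indeed,
if $a$ is pushed, then $a^{-1}$ pops it. If instead $a$ pops $a^{-1}$, then the
new top is not $a$, so $a^{-1}$ is pushed back.

By induction on $t$, reading blocks $a_1\cdots a_t\,a_t^{-1}\cdots a_1^{-1}$
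also leaves the stack unchanged. These $2t\ell$ symbols therefore cause $t$
pushes and $t$ pops, which write $t(\ell+2)$ symbols. For $j>2e$, every factor
$X_iX_i^{-1}$ of $S_j$ starts at a block boundary and has this form, so it is
compressed with ratio exactly $\frac12+\frac1\ell$.

Let $S[1..n]$ end inside $S_j$. Outside the complete factors just considered,
it contains only the copied prefix, symbols of $A_1,\dots,A_j$, and at most one
unfinished factor. These amount to $O(j^2\sigma^{j/2})=o(n)$ symbols, on which
$C$ writes $o(n)$ symbols. Hence $R_C(S)\le\frac12+\frac1\ell$. Since $S$ does
not depend on $e$, letting $e\to\infty$ gives $R_{PD}(S)\le\frac12$. \qed

\end{document}
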